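# A short proof of Shimomura's expansion theorem for the Painlevé V Schlesinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimomura constructed a three-parameter family of solutions of the Schlesinger-type system of Painlevé V near $x=i\infty$. They are convergent series in $e^{\pm x}x^{\pm\sigma-1}$ whose coefficients have asymptotic expansions in $1/x$. We prove his theorem by a single contraction in a weighted space of Laurent series. The proof also gives convergence when only $e^{\pm x}x^{\pm\sigma-2}$ are small, and establishes the coefficient expansions in the wider sector that he suggested. We then recover his monodromy formulas.

## 1. Introduction

Let $J=\operatorname{diag}(1,-1)$. The system

$$
xA_0'=[A_x,A_0],\qquad xA_x'=[A_0,A_x]+\tfrac x2[J,A_x] \tag{1}
$$

governs the isomonodromic deformations of

$$
\frac{dY}{d\lambda}=\Big(\frac J2+\frac{A_0}{\lambda}+\frac{A_x}{\lambda-x}\Big)Y \tag{2}
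$$

and reduces to the fifth Painlevé equation [JM].

### 1.1 The theorem

Fix $L\ge1$ and $0<\delta<\pi/2$. Let $P\subset\mathbb C^6$ be the polydisc of parameters $(a,b,\alpha_+,\alpha_-,\beta_+,\beta_-)$ of modulus less than $L$. Put

$$
\sigma=2(a-b),\qquad w=e^xx^\sigma,\qquad t_\pm=\alpha_\mp\beta_\pm\,w^{\pm1}x^{-2},\qquad \kappa=2b\alpha_+\alpha_--2a\beta_+\beta_-,
$$

$$
\Sigma=\{x:\ |\arg x-\pi/2|<\pi-2\delta,\ |x|>x_\infty\}.
$$

The symbol $[x^{-k}]$ denotes a holomorphic function on $\Sigma\times P$ with a uniform asymptotic expansion $\sum_{j\ge k}c_jx^{-j}$, where $c_j\in\mathbb Q[a,b,\alpha_\pm,\beta_\pm]$. We write $[1]=[x^0]$ and $\langle c\rangle=c+[x^{-1}]$.

**Theorem 1.** *There are $x_\infty,\varepsilon>0$, depending only on $L$ and $\delta$, such that (1) has a solution*

$$
A_0=\begin{pmatrix}a+\varphi&x^{2b}F_+\\ x^{-2b}F_-&-a-\varphi\end{pmatrix},\qquad
A_x=\begin{pmatrix}b-\varphi&e^xx^{2a}G_+\\ e^{-x}x^{-2a}G_-&-b+\varphi\end{pmatrix} \tag{3}
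$$

*with*

$$
\begin{aligned}
\varphi&=\langle\kappa\rangle x^{-2}+x\sum_\pm\Big(\langle1\rangle t_\pm+\sum_{n\ge2}[1]t_\pm^n\Big),\\
F_\pm&=\alpha_\pm\Big(\langle1\rangle+\langle2\rangle t_\mp+\sum_{n\ge2}[1]t_\mp^n\Big)-\beta_\pm w^{\pm1}\Big(\frac{\langle2a\rangle}{x}+\langle1\rangle t_\pm+\sum_{n\ge2}[1]t_\pm^n\Big),\\
G_\pm&=\beta_\pm\Big(\langle1\rangle+\langle2\rangle t_\pm+\sum_{n\ge2}[1]t_\pm^n\Big)-\alpha_\pm w^{\mp1}\Big(\frac{\langle-2b\rangle}{x}+\langle1\rangle t_\mp+\sum_{n\ge2}[1]t_\mp^n\Big).
\end{aligned} \tag{4}
$$

*The series converge absolutely and locally uniformly on the part of $\Sigma\times P$ where $|t_+|,|t_-|<\varepsilon$, so their sums are holomorphic there. Moreover,*

$$
-\det A_0=a^2+\alpha_+\alpha_-,\qquad -\det A_x=b^2+\beta_+\beta_-. \tag{5}
$$

### 1.2 Shimomura's theorem as a special case

Given $\theta_0,\theta_x,\theta_\infty\in\mathbb C$ and integration constants $c_0,c_x,\sigma$, take

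$$
a=\frac{\sigma-\theta_\infty}4,\quad b=-\frac{\sigma+\theta_\infty}4,\quad
\alpha_\pm=c_0^{\pm1}\Big(\frac{\theta_0}2\pm a\Big),\quad
\beta_\pm=c_x^{\pm1}\Big(\frac{\theta_x}2\pm b\Big). \tag{6}
$$

Here $c_0^{\pm1},c_x^{\pm1},\sigma$ range over bounded sets, as the choice of constants in [S, (5.4)] also requires.

Then $\alpha_\pm,\beta_\pm$ are Shimomura's $\gamma^0_\pm,\gamma^x_\pm$, and (3)–(4) are term for term the expansions of his main theorem [S, Theorem 2.1]. The asymptotic coefficients lie in his ring $\mathbb Q[\theta_0,\theta_x,\theta_\infty,c_0^{\pm1},c_x^{\pm1},\sigma]$. His side conditions hold: by (5) the eigenvalues of $A_0$ and $A_x$ are $\pm\theta_0/2$ and $\pm\theta_x/2$, and $(A_0+A_x)_{11}=a+b=-\theta_\infty/2$.

His domain lies in the upper half-plane and has $|w^{\pm1}/x|<\varepsilon'$ and $|x|$ large. There $|t_\pm|<L^2\varepsilon'/|x|$, so it is contained in ours. Theorem 1 thus contains his theorem in full, and gives three further conclusions.

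* Convergence requires only that $w^{\pm1}/x^2$ be small, instead of $w^{\pm1}/x$.
* The coefficient expansions hold in sectors of opening arbitrarily close to $2\pi$, instead of $\pi$. This was suggested without proof in [S, Remark 2.5].
* If $b=\theta_x/2$, then $\beta_-=0$ and the condition on $t_-$ disappears. If also $\beta_+=0$, both conditions disappear. This gives the truncated solutions of [S, Theorem 2.8], which needed a second construction there.

### 1.3 Earlier work and what is new

Convergent two-parameter series for the scalar Painlevé V equation were obtained from its Hamiltonian form by Takano [T] and Shimomura [S15], in smaller domains than that of [S]. Bittmann [B] treats the related sectorial normal forms. Andreev and Kitaev [AK] derive leading asymptotics on the imaginary axis for $|\operatorname{Re}\sigma|<3/2$, with monodromy data, and discuss the complete asymptotic series.

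The only proof of [S, Theorem 2.1] known to me is the original one, in Sections 3–5 of [S]. The later paper [S25] relies on it. That proof diagonalises the linear part by solving auxiliary differential equations, integrates the system by parts, and estimates along curves $|w|=\text{const}$. It then runs separate inductions for convergence (tracking eleven norms), for the orders of the coefficients, and for their divisibility.

I keep Shimomura's substitution (3) and his idea of successive approximation with termwise integration. He also observed that straight rays suffice for each finite iterate [S, Remark 5.1]. The following points are new and replace the other steps.

1. The orders claimed in (4) form a subadditive family of weights that the untransformed system respects. One contraction therefore gives both convergence and the orders.
2. The contraction constant is $O(R^{-1/2})$ on a domain where $|x|\ge R$. Taking $R$ comparable to $|x|$ gives the asymptotic expansions.
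3. With $\alpha_\pm,\beta_\pm$ treated as independent, divisibility follows from homogeneity.

The proof, in Section 2, uses only elementary complex analysis and the contraction principle.

Section 3 derives the monodromy formulas of [S] for completeness. They are not new. Shimomura has himself simplified their derivation [S25], and I claim no improvement on that version.

## 2. Proof of Theorem 1

Substituting (3) into (1) gives

$$
\begin{aligned}
x\varphi'&=wF_-G_+-w^{-1}F_+G_-,\\
xF_\pm'&=\mp2\varphi F_\pm\mp2w^{\pm1}(a+\varphi)G_\pm,\\
xG_\pm'&=\pm2\varphi G_\pm\mp2w^{\mp1}(b-\varphi)F_\pm .
\end{aligned} \tag{7}
$$

We solve (7) in Laurent series $\phi=\sum_{n\in\mathbb Z}\phi_n(x)w^n$, differentiated termwise using $w'=(1+\sigma/x)w$. Throughout, $R\ge(8L+4)/\sin\delta$. Constants $C$ depend only on $L,\delta$, and constants $C_k$ may also depend on $k$.

### 2.1 Integrating one term

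Let $K$ be the closed cone of half-angle $\delta$ about the negative imaginary axis, and put

$$D_R=\mathbb C\setminus(K+iR/\sin\delta).$$

These domains shrink as $R$ grows. They have the following properties.

* On $D_R$ we have $|x|\ge R$ and $|\arg x-\pi/2|<\pi-\delta$.
* If $x\in D_R$, then $x+\tau ie^{i\vartheta}\in D_R$ for $\tau\ge0$ and $|\vartheta|\le\delta$, because $K$ is a convex cone.
* If $|\arg x-\pi/2|<\pi-2\delta$, then $\operatorname{dist}(x,K)>|x|\sin\delta$. Hence $x\in D_R$ for $R=|x|\sin^2\delta$.

For $f$ holomorphic on $D_R\times P$, put $|f|_k=\sup|x/R|^k|f|$. This quantity is nondecreasing in $k$. Define

$$
I_nf(x)=-w(x)^{-n}\int_x^\infty w(\xi)^nf(\xi)\frac{d\xi}\xi,\qquad \xi=x+\tau ie^{i\delta\operatorname{sgn}n},\quad \tau\ge0,
$$

with $\operatorname{sgn}0=0$. Thus $x(w^nI_nf)'=w^nf$.

**Lemma 2.** *For $k\ge1$,*

$$
|I_0f|_k\le C_k|f|_k,\qquad |I_nf|_k\le C_kR^{-1}|f|_{k-1}\quad(n\ne0).
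$$

*In the second estimate one may take $C_k=2/\sin\delta$ whenever $k\le2|n|$.*

*Proof.* For $n=0$, integrate using $|\xi|\ge(|x|+\tau)\sin(\delta/2)$.

For $n\neq0$ we have $\frac d{d\tau}\log|w(\xi)^n|\le-|n|(\sin\delta-4L/R)$ and $|x/\xi|\le1+\tau/R$. Therefore

$$
|I_nf|_k\le\frac{|f|_{k-1}}R\int_0^\infty(1+\tau/R)^k\,e^{-|n|\tau(\sin\delta-4L/R)}\,d\tau .
$$

The integral is bounded in terms of $k,L,\delta$. If $k\le2|n|$, its integrand is at most $e^{-\tau(\sin\delta)/2}$. ∎

We have $I_0x^{-k}=-x^{-k}/k$ for $k\ge1$. For $n\ne0$ and $k\ge0$, integration by parts gives

$$
nI_nx^{-k}=x^{-k-1}-(n\sigma-k-1)I_nx^{-k-1}.
$$

By Lemma 2, each $I_n$ therefore preserves the property of having an asymptotic expansion with coefficients in $\mathbb Q[a,b]$. For $n=0$ the expansion must have no constant term. In particular,

$$
I_n\big(cx^{-k}+O(x^{-k-1})\big)=\frac cn\,x^{-k-1}+O(x^{-k-2})\qquad(n\ne0). \tag{8}
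$$

### 2.2 The weights

For integers $r,s\ge0$ put

$$
\nu_{r,s}(n)=\max(1,\ 2n-r,\ -2n-s),\qquad
\|\phi\|_{r,s}=\sum_{n\in\mathbb Z}R^{|n|/2}\,|\phi_n|_{\nu_{r,s}(n)} .
$$

Let $E_{r,s}$ be the Banach space of series of finite norm. Let $\mathcal A_{r,s}$ consist of the sums $c+\phi$, where $\phi\in E_{r,s}$ and $c$ is a bounded holomorphic function on $P$. Give it the norm $\sup|c|+\|\phi\|_{r,s}$.

The weights are nonincreasing in $r,s$ and satisfy

$$\nu_{r+r',s+s'}(n+n')\le\nu_{r,s}(n)+\nu_{r',s'}(n').$$

So multiplication maps $\mathcal A_{r,s}\times\mathcal A_{r',s'}$ to $\mathcal A_{r+r',s+s'}$ with norm at most $1$.

Write $I\phi=\sum_n w^nI_n\phi_n$.

**Lemma 3.** *The operator $I:E_{r+1,s+1}\to E_{r,s}$ has norm at most $C$. The operators*

$$
\phi\mapsto I(w\phi):\ \mathcal A_{r,s+3}\to E_{r+1,s},\qquad
\phi\mapsto I(w^{-1}\phi):\ \mathcal A_{r+3,s}\to E_{r,s+1}
$$

*have norm at most $CR^{-1/2}$.*

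*Proof.* Every weight equals $1$ at $n=0$ and is at most $2|n|$ elsewhere. So Lemma 2 applies with a uniform constant. The first claim follows from $\nu_{r,s}-1\le\nu_{r+1,s+1}$.

The second operator sends $\phi_nw^n$ to $w^{n+1}I_{n+1}\phi_n$. There are three cases.

* If $n\ne-1$, then $\nu_{r+1,s}(n+1)-1\le\nu_{r,s+3}(n)$. Lemma 2 gains a factor $R^{-1}$, and $R^{|n|/2}$ grows by at most $R^{1/2}$.
* If $n=-1$, then $|I_0\phi_{-1}|_1\le C|\phi_{-1}|_1$, and $R^{|n|/2}$ drops from $R^{1/2}$ to $1$.
* A constant $c$ contributes $R^{1/2}|I_1c|_1\le CR^{-1/2}\sup|c|$.

The third operator is symmetric to the second. ∎

### 2.3 The contraction

We seek $\mathbf u=(F_+,F_-,G_+,G_-)$ with

$$F_+,G_-\in\mathcal A_{2,0},\qquad F_-,G_+\in\mathcal A_{0,2},$$

and with constant part $\mathbf u^{(0)}=(\alpha_+,\alpha_-,\beta_+,\beta_-)$. We use the maximum of the four norms. Define

$$
\varphi[\mathbf u]=I(wF_-G_+)-I(w^{-1}F_+G_-).
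$$

With $\varphi=\varphi[\mathbf u]$, let $\Psi(\mathbf u)$ have the components

$$
\alpha_\pm\mp2I(\varphi F_\pm)\mp2I\big(w^{\pm1}(a+\varphi)G_\pm\big),\qquad
\beta_\pm\pm2I(\varphi G_\pm)\mp2I\big(w^{\mp1}(b-\varphi)F_\pm\big).
$$

By Lemma 3 every term lands in the right space:

| product | lies in | operator | image lies in |
|---|---|---|---|
| $F_-G_+$ | $\mathcal A_{0,4}$ | $I(w\,\cdot)$ | $E_{1,1}$ |
| $\varphi F_+,\ \varphi G_-$ | $E_{3,1}$ | $I$ | $E_{2,0}$ |
| $(a+\varphi)G_+,\ (b-\varphi)F_-$ | $\mathcal A_{1,3}$ | $I(w\,\cdot)$ | $E_{2,0}$ |

For the other terms, exchange the subscripts $+$ and $-$, exchange the two indices, and replace $w$ by $w^{-1}$.

Every integral term contains one of the operators $I(w^{\pm1}\cdot)$, either directly or through $\varphi$. So $\varphi[\mathbf u]$ and $\Psi(\mathbf u)-\mathbf u^{(0)}$ are finite sums of multilinear expressions in $\mathbf u$ of norm $O(R^{-1/2})$. On the ball $\|\mathbf u-\mathbf u^{(0)}\|\le1$, their norms and Lipschitz constants are thus at most $CR^{-1/2}$.

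Fix $R_0$ so that this number is at most $1/2$ for $R\ge R_0$. The iterates $\mathbf u^{(j)}=\Psi^j(\mathbf u^{(0)})$ then converge to a fixed point $\mathbf u$. With $\varphi=\varphi[\mathbf u]$ it solves (7) coefficient by coefficient. The iterates do not depend on $R$, so neither does their limit.

Let $y$ be any of $\varphi,F_\pm,G_\pm$. Let $\nu$ be its weight and $y^{(j)}$ its $j$-th approximation, where $\varphi^{(j)}=\varphi[\mathbf u^{(j)}]$. We have proved

$$
|y_n|\le|R_0/x|^{\nu(n)}\quad\text{on }D_{R_0}\times P\qquad(n\ne0), \tag{9}
$$

$$
|y_n-y_n^{(j)}|\le(CR^{-1/2})^j\quad\text{on }D_R\times P\qquad(R\ge R_0,\ n\in\mathbb Z). \tag{10}
$$

### 2.4 The form of the series

**Divisibility.** Give $\alpha_\pm,F_\pm$ the bidegree $(\pm1,0)$, give $\beta_\pm,G_\pm$ the bidegree $(0,\pm1)$, and give $w$ the bidegree $(1,-1)$. Let $x,a,b,\varphi$ have bidegree zero. The iteration is then homogeneous.

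Hence $y_n^{(j)}$ is a polynomial in $\alpha_\pm,\beta_\pm$ of bidegree $(k,l)=\deg y-(n,-n)$. It is therefore divisible by

$$m=\alpha_{\operatorname{sgn}k}^{|k|}\,\beta_{\operatorname{sgn}l}^{|l|}.$$

This is exactly the monomial that accompanies $w^n$ in (4).

Since $L\ge1$, the maximum principle shows that dividing a holomorphic multiple of $m$ by $m$ does not increase its supremum over $P$. So $y_n^{(j)}/m$ converges to a holomorphic function $y_n/m$, and (9) and (10) remain true with their left sides divided by $|m|$.

**Asymptotic expansions.** Each iterate is a finite sum, built by finitely many products and integrations. By §2.1, $y_n^{(j)}/m$ has a uniform asymptotic expansion over $\mathbb Q[a,b,\alpha_\pm,\beta_\pm]$.

Put $x_\infty=R_0/\sin^2\delta$. For $x\in\Sigma$, apply (10) with $R=|x|\sin^2\delta$. This gives

$$
y_n/m=y_n^{(j)}/m+O(|x|^{-j/2})\qquad\text{for every }j,
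$$

uniformly on $\Sigma\times P$. So the expansions of the iterates stabilise term by term, and their limit is an asymptotic expansion of $y_n/m$. Thus $y_0=m[1]$, and by (9)

$$y_n=m\,[x^{-\nu(n)}]\qquad(n\ne0).$$

For $n\neq 0$ these are precisely the orders in (4).

**Convergence.** For $k\ge1$, the coefficient of $t_\pm^k$ in any of the large parentheses of (4) is, up to sign, some $x^{\nu(n)}y_n/m$ with $\nu(n)\le2k$. By (9) it is bounded by $R_0^{2k}$. So the series converge as claimed with $\varepsilon=R_0^{-2}$. They may be multiplied and differentiated termwise, and their sums solve (7).

### 2.5 The determinants and the leading coefficients

By (7), the series

$$\phi=(a+\varphi)^2+F_+F_--a^2-\alpha_+\alpha_-\in E_{2,2}$$

has derivative zero. Each $\phi_nw^n$ is therefore constant. It tends to zero along the ray defining $I_n$, so $\phi=0$. The same argument applies to $(b-\varphi)^2+G_+G_--b^2-\beta_+\beta_-$. This proves (5).

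It remains to identify the constants inside $\langle\ \rangle$. By construction $(F_\pm)_0\to\alpha_\pm$ and $(G_\pm)_0\to\beta_\pm$. Every $\phi\in E_{r,s}$ satisfies $\sum_n|\phi_n|=O(1/x)$. So (7) and (8) give, modulo $O(x^{-2})$,

$$
\varphi_{\pm1}\equiv\frac{\alpha_\mp\beta_\pm}x,\qquad
(F_\pm)_{\pm1}\equiv-\frac{2a\beta_\pm}x,\qquad
(G_\pm)_{\mp1}\equiv\frac{2b\alpha_\pm}x. \tag{11}
$$

All other coefficients with $n\ne0$ are $O(x^{-2})$, by (9). A second use of (7) and (8) gives:

| coefficient | its right side in (7), mod $O(x^{-2})$ | its value, mod $O(x^{-3})$ |
|---|---|---|
| $(F_\pm)_{\mp1}$ | $\mp2\alpha_\pm\varphi_{\mp1}$ | $2\alpha_\pm^2\beta_\mp x^{-2}$ |
| $(F_\pm)_{\pm2}$ | $\mp2\beta_\pm\varphi_{\pm1}$ | $-\alpha_\mp\beta_\pm^2x^{-2}$ |
| $(G_\pm)_{\pm1}$ | $\pm2\beta_\pm\varphi_{\pm1}$ | $2\alpha_\mp\beta_\pm^2x^{-2}$ |
| $(G_\pm)_{\mp2}$ | $\pm2\alpha_\pm\varphi_{\mp1}$ | $-\alpha_\pm^2\beta_\mp x^{-2}$ |

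Only $\varphi_0$ is left. Put

$$
H=wF_-G_++w^{-1}F_+G_--\sigma\varphi-2\varphi^2,
$$

which is $\operatorname{tr}(A_0A_x)-2ab$. From (7) we get $H'=x\varphi'$. Hence

$$\varphi_0=H_0/x+I_0(H_0/x),$$

since both sides have the same derivative and vanish at infinity. As $H_0=O(1/x)$, this shows that $\varphi_0=O(x^{-2})$. Then (11) gives $H_0=2\kappa/x+O(x^{-2})$, and so $\varphi_0=\kappa x^{-2}+O(x^{-3})$.

This completes the proof of Theorem 1. ∎

## 3. The monodromy data

Take the parameters (6) and $0<\arg x<\pi$. For $k=-1,0,1$, let $Y_k$ be the canonical solution of (2) with

$$
Y_k=(\mathbf 1+O(\lambda^{-1}))\,e^{\lambda J/2}\lambda^{-\theta_\infty J/2},\qquad |\arg\lambda-(k+\tfrac12)\pi|<\pi .
$$

These are called $Y_1,Y,Y_2$ in [S]. The Stokes matrices are defined by $Y_0=Y_{-1}S_1$ and $Y_1=Y_0S_2$.

Let $M_x$ and $M_0$ be the monodromy matrices of $Y_0$ along positive loops based above $x$. The first loop descends directly to $x$. The second passes to the left of $x$ and descends to $0$. Then

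$$
\mathcal M_+=S_2^{-1}M_0S_2,\qquad \mathcal M_-=S_1M_xM_0M_x^{-1}S_1^{-1}
$$

are the monodromy matrices of $Y_1$ and $Y_{-1}$ about $0$, approached from the lower half-plane.

We use the classical isomonodromy property: for a solution of (1), these matrices are locally constant in $x$ [JM]. We may therefore compute them as $x\to\infty$ on the curve $|w|=1$, which runs through Shimomura's domain.

For $u,\theta\in\mathbb C$ and $h=\theta/2$, put

$$
S_*=\begin{pmatrix}1&0\\ \frac{-2\pi i}{\Gamma(h-u)\Gamma(1-u-h)}&1\end{pmatrix},\qquad
S_{**}=\begin{pmatrix}1&\frac{2\pi i\,e^{-2\pi iu}}{\Gamma(u+h)\Gamma(1+u-h)}\\0&1\end{pmatrix},\qquad
N(u,\theta)=S_*^{-1}e^{2\pi iuJ}S_{**}.
$$

For $\theta\notin\mathbb Z$, put also

$$
V=\begin{pmatrix}\dfrac{e^{\pi i(u-h)}\Gamma(-\theta)}{\Gamma(1-u-h)}&\dfrac{\Gamma(-\theta)}{\Gamma(1+u-h)}\\[3mm]
\dfrac{e^{\pi i(u+h)}\Gamma(\theta)}{\Gamma(h-u)}&-\dfrac{\Gamma(\theta)}{\Gamma(u+h)}\end{pmatrix}.
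$$

**Theorem 4 (Shimomura).** *For all $\theta_0,\theta_x,\theta_\infty$, the solution of Theorem 1 has*

$$
M_x=c_x^{J/2}N(b,\theta_x)c_x^{-J/2},\qquad \mathcal M_\pm=T_\pm^{-1}N(a,\theta_0)T_\pm .
$$

*Here $T_+=S_{**}^{-1}e^{\pi ibJ}c_0^{-J/2}$ and $T_-=S_*^{-1}e^{-\pi ibJ}c_0^{-J/2}$, with $S_*,S_{**}$ taken at $(u,\theta)=(a,\theta_0)$. If $\theta\notin\mathbb Z$, then $N(u,\theta)=V^{-1}e^{\pi i\theta J}V$.*

For $\theta_0,\theta_x\notin\mathbb Z$ this is [S, Theorem 2.10]. As in [S, AK], the proof compares (2) with two Whittaker systems. Such decoupling arguments go back to Jimbo [J]; see also [TX].

### 3.1 The Whittaker system

Consider

$$
W'=\Big(\frac J2+\frac{\Lambda}{z}\Big)W,\qquad \Lambda=\Lambda(u,\theta)=\begin{pmatrix}u&h+u\\h-u&-u\end{pmatrix}. \tag{12}
$$

We use the following facts about Kummer's function $U_c=U(c,1+\theta,z)$ [AS, Chapter 13]. It is entire in $(c,\theta)$, satisfies $U_c\sim z^{-c}$ as $z\to+\infty$, and obeys

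$$
zU_c'+cU_c=c(c-\theta)U_{c+1},\qquad U_c=(c-\theta+z)U_{c+1}-zU_{c+1}' .
$$

For $\theta\notin\mathbb Z$,

$$
U_c=\frac{\Gamma(-\theta)}{\Gamma(c-\theta)}\,{}_1F_1(c;1+\theta;z)+\frac{\Gamma(\theta)}{\Gamma(c)}\,z^{-\theta}\,{}_1F_1(c-\theta;1-\theta;z). \tag{13}
$$

The two recurrences show that

$$v(u;z)=e^{-z/2}z^h\big(-(u+h)U_{u+h+1},\ U_{u+h}\big)^T$$

solves (12). By symmetry, so do

$$
v_k=e^{-k\pi iu}v(u;e^{-k\pi i}z)\quad(k\text{ even}),\qquad
v_k=e^{k\pi iu}\begin{pmatrix}0&1\\1&0\end{pmatrix}v(-u;e^{-k\pi i}z)\quad(k\text{ odd}).
$$

Along $\arg z=k\pi$ we have $v_k\sim e^{-z/2}z^{-u}(0,1)^T$ for even $k$, and $v_k\sim e^{z/2}z^u(1,0)^T$ for odd $k$. This determines $v_k$, because two decaying solutions have zero Wronskian. Set

$$W_{-1}=(v_{-1},v_0),\qquad W_0=(v_1,v_0),\qquad W_1=(v_1,v_2).$$

Suppose $\theta\notin\mathbb Z$. Take the Frobenius basis at $0$ with leading terms $z^h(-u-h,\,u-h)^T$ and $z^{-h}(1,-1)^T$. By (13), the coordinates of $v_1,v_0$ are the columns of $V$. Hence $W_0$ has monodromy $V^{-1}e^{\pi i\theta J}V$.

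The coordinates of $v_{-1}$ and $v_2$ are those same columns multiplied by $e^{-2\pi iu}e^{\pi i\theta J}$ and $e^{-2\pi iu}e^{-\pi i\theta J}$, respectively. Subtracting and using $\Gamma(c)\Gamma(1-c)=\pi/\sin\pi c$ gives

$$W_0=W_{-1}S_*=W_1S_{**}.$$

By continuity this holds for all $\theta$. Since $W_1(e^{2\pi i}z)=W_{-1}(z)e^{2\pi iuJ}$, the monodromy matrices of $W_{-1},W_0,W_1$ are

$$
S_*NS_*^{-1},\qquad N,\qquad S_{**}NS_{**}^{-1}. \tag{14}
$$

In particular $N=V^{-1}e^{\pi i\theta J}V$ for $\theta\notin\mathbb Z$.

### 3.2 Sending one pole to infinity

**Lemma 5.** *Fix $k\in\{-1,0,1\}$, and let $\Pi$ be the half-plane $k\pi\le\arg z\le(k+1)\pi$. Consider a sequence of traceless systems*

$$
Z'=\Big(\frac J2+\frac Bz+\frac{\tilde B}{z-d}\Big)Z
$$

*with $B\to\Lambda$, $\tilde B$ bounded, $d\notin\Pi$ and $|\operatorname{Im}d|\to\infty$. For each system, let $Z$ be a solution with*

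$$
Z=(\mathbf 1+o(1))\,e^{zJ/2}z^{B_{11}J}(1-z/d)^{\tilde B_{11}J}\qquad(z\to\infty\text{ in }\Pi),
$$

*where the last power is principal. Then the monodromy of $Z$ about $0$ tends to that of $W_k$.*

*Proof.* On the boundary ray where $z>0$, write the second column of $Z$ as

$$e^{-z/2}z^{-B_{11}}(1-z/d)^{-\tilde B_{11}}(m_1,m_2)^T.$$

Then

$$m_1'=\mu m_1+q_+m_2,\qquad m_2'=q_-m_1,\qquad (m_1,m_2)\to(0,1),$$

where $\mu/2$ is the $(1,1)$ entry of the coefficient matrix and $q_\pm$ are its off-diagonal entries.

For $z$ and $|\operatorname{Im}d|$ large we have $\operatorname{Re}\mu\ge1/2$. Integrating from infinity gives

$$|m_1(z)|\le\int_z^\infty e^{-(\tau-z)/2}|q_+m_2|\,d\tau .$$

Take all norms on $(z,\infty)$, and put $\eta=\max_\pm\|q_\pm\|_2=O(z^{-1/2}+|\operatorname{Im}d|^{-1/2})$. The inequalities of Young and Cauchy–Schwarz give

$$
\|m_1\|_\infty\le\eta\|m_2\|_\infty,\qquad
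\|m_2-1\|_\infty\le\eta\|m_1\|_2\le2\eta^2\|m_2\|_\infty .
$$

So $(m_1,m_2)=(0,1)+O(\eta)$ once $\eta\le1/2$, uniformly along the sequence.

The second column is therefore bounded at a fixed large $z$. By continuous dependence on coefficients and initial values, every subsequence has a further subsequence converging to a solution of (12). The convergence is locally uniform on the universal cover of $\mathbb C\setminus\{0\}$. The limit has $(m_1,m_2)=(0,1)+O(z^{-1/2})$, so it is the second column of $W_k$.

The first column is treated in the same way on the other boundary ray. Thus $Z\to W_k$, and the monodromy matrices converge. ∎

### 3.3 Proof of Theorem 4

Let $x\to\infty$ on $|w|=1$. Then $\operatorname{Im}x\to+\infty$. By §2.3, the functions $\varphi$, $F_\pm-\alpha_\pm$ and $G_\pm-\beta_\pm$ are $O(1/x)$. In particular $x^\varphi\to1$. In the normalisation of $Y_k$ we split the exponent as $-\theta_\infty/2=(a+\varphi)+(b-\varphi)$.

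**The pole $\lambda=x$.** Put $z=\lambda-x$, $d=-x$ and $g=c_x^{J/2}e^{xJ/2}x^{aJ}$. By (3), $g^{-1}A_xg\to\Lambda(b,\theta_x)$, and $g^{-1}A_0g$ stays bounded. Since $\lambda=x(1+z/x)$, Lemma 5 applies with $k=0$ to

$$Z=g^{-1}Y_0\,c_x^{J/2}x^{-\varphi J}.$$

It gives $c_x^{-J/2}M_xc_x^{J/2}=N(b,\theta_x)$.

**The pole $\lambda=0$.** Put $z=\lambda$, $d=x$ and $g=c_0^{J/2}x^{bJ}$. Now $g^{-1}A_0g\to\Lambda(a,\theta_0)$, and $g^{-1}A_xg$ stays bounded. As $\lambda\to\infty$ in the half-plane with $k=\pm1$, we have $\lambda\sim e^{\pm\pi i}x(1-\lambda/x)$, including the arguments. So Lemma 5 applies to

$$Z=g^{-1}Y_{\pm1}\,c_0^{J/2}x^{\varphi J}e^{\mp\pi i(b-\varphi)J}.$$

Put $Q_\pm=c_0^{J/2}e^{\mp\pi ibJ}$. The lemma shows that $Q_\pm^{-1}\mathcal M_\pm Q_\pm$ is the monodromy of $W_{\pm1}$ at $(u,\theta)=(a,\theta_0)$. By (14) this is the stated formula. ∎
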